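\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{qcircuit}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\maj}{\operatorname{maj}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}[1]{|#1\rangle}

\begin{document}

\title{Optimal Design of Reversible Full Adder/Subtractor using Two-Qubit Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The arithmetic unit of a quantum processor is assembled from one-bit adders and subtractors, so their cost is paid many times over. In this paper we determine that cost exactly. We present a four-qubit full adder/subtractor with quantum cost 6 and delay 4, where the $R$ gate design of Montaser, Younes and Abdel-Aty has cost 8 and delay 8. With one constant bit it returns the sum, the carry and the borrow together. With a mode bit it needs no constant bit. We then prove that every full adder has cost at least 6 and delay at least 4, even if arbitrary two-qubit unitaries, any number of constant bits and arbitrary garbage are allowed. The proposed design is therefore optimal in quantum cost, delay, constant bits and garbage bits at once. It puts a sign on two of the sixteen basis states, and a variant without signs has cost 7. We also prove that the minimum cost of a half adder is 4, and give a garbage-free $n$-bit adder of cost $8n-2$.\\

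keywords: reversible gates; quantum cost; reversible adder; reversible subtractor; lower bounds.
\end{abstract}

\section{Introduction}

A quantum computer evolves by unitary gates, so any arithmetic that it performs must be reversible. An irreversible function such as addition has to be embedded in a larger circuit, which may need constant inputs and may leave garbage outputs. Such a circuit is judged by the numbers of these extra bits, by its quantum cost, which counts two-qubit gates, and by its delay.\\

Adders and subtractors have been optimized under these criteria many times. Three adder/subtractors controlled by a mode bit are given in \cite{rangaraju}, the cheapest with cost 10. The $MOG$ gate of \cite{mog} needs no constant bit and has cost 11. A design made of two $R^3$ gates lowers the cost to 8, with delay 8 \cite{montaser}. Later designs search for the best embedding into Toffoli circuits \cite{ali}, or use the $G$ gate library \cite{osman}. For addition alone, cost 6 is found in \cite{hung} by an exhaustive search over $NOT$, $CNOT$ and controlled-$V$ gates, and again in \cite{qcopt} by integer programming. A full adder with cost 6 and delay 4 is derived in \cite{maslov08}, where it is called ``likely optimal''. A full subtractor with the same figures is given in \cite{trsub}. For $n$-bit numbers, the ripple-carry adder of \cite{cuccaro} is followed by one of cost $13n-8$ in \cite{tradd}, and the optimal orders of size and depth without constant bits are reached in \cite{nie}.\\

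The searches in \cite{hung,qcopt} fix a finite gate library and the number of qubits. Quantum cost, however, charges one unit for any two-qubit gate, and an adder is free to choose its constant bits and its garbage. Five arbitrary two-qubit gates are known to be necessary for the Toffoli gate \cite{yu}, but that bound concerns one fixed unitary, and three gates suffice once signs are tolerated \cite{barenco}. To our knowledge, the minimum cost of the full adder in the unrestricted model has not been determined.\\

The aim of this paper is to determine it, and to reach it with a circuit that also subtracts. The proposed full adder/subtractor has cost 6 and delay 4 (Theorem \ref{thm:design}). No full adder has smaller delay (Theorem \ref{thm:delay}) or smaller cost (Theorem \ref{thm:cost}), which also confirms that the adder of \cite{maslov08} is optimal. The constructions combine three known ideas: the in-place majority of \cite{cuccaro}, the Margolus form of the Toffoli gate \cite{barenco,maslov16}, and the merging of adjacent gates on one pair of qubits \cite{smolin}. The lower bounds are the main contribution. Their first step, which limits what a single wire can carry, is in the spirit of the lower bounds for quantum formulas \cite{yao,rv}.\\

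The paper is organized as follows. Section 2 fixes the model and lists the gates. Section 3 presents the designs. Section 4 proves the lower bounds. Section 5 compares the designs with earlier ones, and Section 6 concludes the paper.

\section{Basic Definitions}

This section gives the terms and the gates used in the rest of the paper.

\begin{dfn}
A circuit is a sequence of one-qubit and two-qubit unitary gates. It acts on input bits, given as basis states, and on constant bits in the state $\kk0$. It computes Boolean functions $f_1,\dots,f_r$ if, for every input $x$, some $r$ designated qubits end in the state $\kk{f_1(x),\dots,f_r(x)}$. The other qubits are garbage bits. Their state is unrestricted and may depend on $x$.
\end{dfn}

\begin{dfn}
The quantum cost of a circuit is its number of two-qubit gates. This is the cost015 metric used in \cite{montaser}. The delay is the least number of layers into which these gates can be scheduled, where a layer acts on disjoint pairs of qubits. One-qubit gates are free, and are absorbed into neighbouring gates. From now on a gate means a two-qubit gate, unless stated otherwise.
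\end{dfn}

\begin{dfn}
Let $\maj(a,b,c)=ab\oplus ac\oplus bc$. For bits $a,b,c$ put
\begin{equation}
S=a\oplus b\oplus c,\qquad C=\maj(a,b,c),\qquad B=\maj(\bar a,b,c),
\end{equation}
so that $a+b+c=S+2C$ and $a-b-c=S-2B$. A full adder computes $S$ and $C$, and a full subtractor computes $S$ and $B$. The half adder and the half subtractor are the case $c=0$.
\end{dfn}

\begin{dfn}
A wire is a segment of a qubit line between consecutive gates. The graph of a circuit has the gates as vertices, and a directed edge for each wire that joins two gates. A wire that brings an input or a constant to its first gate is an entry. A wire that leaves the last gate on its line is an exit. The cone of an output is the set of gates that have a directed path to it.
\end{dfn}

\begin{dfn}
A connected graph with $g$ vertices and $e$ edges has cycle number $\mu=e-g+1$. A bridge is an edge that lies on no undirected cycle. If a connected circuit has $\ell$ entries, then counting incoming wires gives $2g=e+\ell$, and hence
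\begin{equation}\label{eq:count}
g=\mu+\ell-1 .
\end{equation}
\end{dfn}

\subsection{Reversible Gates}

Gate sequences are written in time order from left to right. Consecutive operations on the same two qubits form one gate, and are enclosed in square brackets.

\subsection*{The controlled gates}

Each of $CN_{i,j}$, $CH_{i,j}$, $CZ_{i,j}$, $CV_{i,j}$ and $CV^\dag_{i,j}$ acts on qubit $j$ when qubit $i$ is 1. They apply, respectively, $NOT$, the Hadamard gate $H$, the matrix $\sigma_z=\mathrm{diag}(1,-1)$, a square root $V$ of $NOT$, and $V^\dag$. Each has cost one.

\subsection*{The Margolus gate}

Since $H\sigma_zH=NOT$, the sequence $CH_{i,k},\,CZ_{j,k},\,CH_{i,k}$ acts as
\begin{equation}\label{eq:margolus}
\kk{x_i,x_j,x_k}\to(-1)^{\bar x_ix_jx_k}\kk{x_i,x_j,x_k\oplus x_ix_j}.
\end{equation}
This is a Toffoli gate up to a sign \cite{barenco,maslov16}. It has cost three and is its own inverse.

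\section{The Proposed Design}

This section presents the half, the full and the $n$-bit adder/subtractor.

\subsection{The Proposed Design for half Adder/Subtractor}

On the input $\kk{a,b,0}$ apply
\[
CV_{1,3},\quad CN_{2,1},\quad CV^\dag_{1,3},\quad [CV_{2,3},CN_{3,2}].
\]
Qubit 3 receives $V^{a-(a\oplus b)+b}=NOT^{ab}$, so the output is $\kk{a\oplus b,\bar ab,ab}$. This is a Peres gate with one $CNOT$ merged into it. Its cost is 4, as in \cite{montaser}, and Theorem \ref{thm:half} shows that this cannot be lowered.

\subsection{The Proposed Design for full Adder/Subtractor}

Place $a,b,c$ and a fourth bit $m$ on qubits $1,2,3,4$. The proposed design, shown in Fig.~\ref{fig:design}, is the sequence
\begin{equation}\label{eq:design}
CN_{2,4},\quad CN_{1,4},\quad [CN_{2,3},CH_{3,2}],\quad CN_{3,1},\quad CZ_{4,2},\quad [CH_{3,2},CN_{2,3}].
\end{equation}

\begin{figure}[h]
\[
\Qcircuit @C=1em @R=0.9em @!R {
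\lstick{a} & \qw & \ctrl{3} & \qw & \qw & \targ & \qw & \qw & \qw & \rstick{y_1}\qw \\
\lstick{b} & \ctrl{2} & \qw & \ctrl{1} & \gate{H} & \qw & \ctrl{2} & \gate{H} & \ctrl{1} & \rstick{y_2}\qw \\
\lstick{c} & \qw & \qw & \targ & \ctrl{-1} & \ctrl{-2} & \qw & \ctrl{-1} & \targ & \rstick{y_3}\qw \\
\lstick{m} & \targ & \targ & \qw & \qw & \qw & \control\qw & \qw & \qw & \rstick{y_4}\qw
\gategroup{2}{4}{3}{5}{.7em}{--}\gategroup{2}{8}{3}{9}{.7em}{--}
}
\]
\caption{The proposed full adder/subtractor. Each dashed box is one two-qubit gate.}
\label{fig:design}
\end{figure}

\begin{thm}\label{thm:design}
The circuit (\ref{eq:design}) has cost 6 and delay 4. It maps $\kk{a,b,c,m}$ to $\pm\kk{y_1,y_2,y_3,y_4}$, where
\[
y_1=S,\quad y_2=\maj(a\oplus m,b,c),\quad y_3=\maj(\bar a\oplus m,b,c),\quad y_4=a\oplus b\oplus m .
\]
The sign is negative only when $b=c=1$ and $a=m$.
\end{thm}

\begin{proof}
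The first two gates put $q=a\oplus b\oplus m$ on qubit 4. The operation $CN_{2,3}$ puts $p=b\oplus c$ on qubit 3, and $CN_{3,1}$ puts $a\oplus p=S$ on qubit 1. The latter commutes with the operations $CH_{3,2},CZ_{4,2},CH_{3,2}$, which form a Margolus gate. By (\ref{eq:margolus}), qubit 2 becomes $b\oplus pq$, with the sign $(-1)^{\bar pqb}$. This bit is $b$ if $b=c$, and is $a\oplus m$ otherwise, so it equals $\maj(a\oplus m,b,c)$. The last operation turns qubit 3 into $p\oplus b\oplus pq=b\oplus p\bar q$, which is the same majority with $a$ complemented. Finally, the second and third gates act on disjoint pairs, and so do the fourth and fifth.
\end{proof}

The design can be used in two ways, as Table \ref{tbl:truth} shows. If $m$ is a constant 0, the outputs are $S$, $C$ and $B$, with one garbage bit. If $m$ is a mode bit, then $(y_1,y_2)$ is the result of addition for $m=0$ and of subtraction for $m=1$. There are then two garbage bits and no constant bit.

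\begin{table}[h]
\centering
\caption{The truth table of the proposed design. A star marks a negative sign.}
\label{tbl:truth}
\begin{tabular}{|ccc||cccl||cccl|}
\hline
 & & & \multicolumn{4}{c||}{$m=0$} & \multicolumn{4}{c|}{$m=1$}\\
$a$&$b$&$c$&$S$&$C$&$B$&$y_4$&$S$&$B$&$C$&$y_4$\\ \hline
0&0&0& 0&0&0&0 & 0&0&0&1\\
0&0&1& 1&0&1&0 & 1&1&0&1\\
0&1&0& 1&0&1&1 & 1&1&0&0\\
0&1&1& 0&1&1&1$^*$ & 0&1&1&0\\
1&0&0& 1&0&0&1 & 1&0&0&0\\
1&0&1& 0&1&0&1 & 0&0&1&0\\
1&1&0& 0&1&0&0 & 0&0&1&1\\
1&1&1& 1&1&1&0 & 1&1&1&1$^*$\\ \hline
\end{tabular}
\end{table}

\begin{exmp}
To compute $0-0-1$, take $a=b=0$ and $c=m=1$, so that $p=q=1$. Qubit 2 passes through the states $\kk0$, $\kk+$, $\kk-$, $\kk1$. The difference is $y_1=1$ and the borrow is $y_2=1$.
\end{exmp}

The sign changes no output bit, and it disappears when the circuit is uncomputed. If a permutation matrix is required, one can use
\begin{equation}\label{eq:seven}
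CN_{1,4},\ CN_{2,3},\ CN_{3,1},\ [CN_{2,4},CV_{4,2}],\ CN_{3,4},\ CV^\dag_{4,2},\ [CV_{3,2},CN_{2,3}].
\end{equation}
Here qubit 2 receives $V^{q-(p\oplus q)+p}=NOT^{pq}$. So $y_1,y_2,y_3$ are as before, $y_4=p\oplus q$, and there are no signs. The cost is 7 and the delay is 5.

\subsection{The Proposed Design for $n$-bit Adder/Subtractor}

The same ideas can be applied to the ripple-carry adder of \cite{cuccaro}. Let $a$ and $b$ now be $n$-bit numbers, let $c_i$ be the carry into position $i$, and let $s_i=a_i\oplus b_i\oplus c_i$.

\begin{thm}\label{thm:nbit}
For $n\ge1$ there is a circuit of cost $8n-2$, with no constant bit, garbage or sign, that performs
\[
\kk{c_0,a,b,z}\to\kk{c_0,a,(b+a+c_0)\bmod 2^n,z\oplus c_n}.
\]
With a mode bit that selects between this sum and the difference $b-a-c_0$ with its borrow, cost $10n-2$ suffices.
\end{thm}

\begin{proof}
Let qubits $1,2,3$ hold $a_0,b_0,c_0$. For $n=1$, with $z$ on qubit 4, use the six-gate adder
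\[
CV_{1,4},\ CV_{2,4},\ CV_{3,4},\ CN_{1,2},\ CN_{3,2},\ CV^\dag_{2,4},
\]
which applies $V^{a_0+b_0+c_0-s_0}=NOT^{c_1}$ to $z$. For $n>1$, first apply
\[
CN_{1,2},\ [CN_{1,3},CH_{3,1}],\ CZ_{2,1},\ CH_{3,1}.
\]
Up to a sign, qubit 1 now holds $a_0\oplus(a_0\oplus b_0)(a_0\oplus c_0)=c_1$. Run the $(n-1)$-bit adder on the higher positions, with qubit 1 as its input carry. By induction it restores that qubit. Then apply
\[
CH_{3,1},\ CZ_{2,1},\ [CH_{3,1},CN_{1,3}],\ CN_{3,2}.
\]
The second Margolus gate undoes the first, including its sign. Then $CN_{1,3}$ restores $c_0$, and $CN_{3,2}$ writes $s_0$. The total cost is $8(n-1)+6$.

For the second statement, add the mode bit to every bit of $b$ before and after the adder. When the mode bit is 1, the adder computes $2^n-1-(b-a-c_0)$, which overflows exactly when $b<a+c_0$.
\end{proof}

\section{The Minimum Cost and Delay}

This section proves the lower bounds. The gates are arbitrary two-qubit unitaries, and the number of constant bits is unlimited. Since $S$ and $C$ are symmetric, the inputs $a,b,c$ may be renamed freely. Two facts are used throughout.

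\begin{itemize}
\item[(F1)] Suppose a fixed procedure is applied to some wires and returns a value. The vectors that return $i$ with certainty form a subspace $W_i$, and these subspaces are mutually orthogonal. A mixed state returns $i$ with certainty exactly when its support lies in $W_i$. In particular, a single wire that determines a non-constant bit is in one of two orthogonal pure states, according to that bit.
\item[(F2)] For $a+b=0,1,2$ the carry is $0,c,1$. Suppose $a$ and $b$ affect the carry only through some wires whose state does not depend on $c$. Then the states of these wires for different values of $a+b$ have orthogonal supports. So there must be at least two such wires.
\end{itemize}

\subsection{Operations on one Qubit}

\begin{lem}\label{lem:ch}
Let $T$ be a linear operator on one qubit of a larger system. Then $\xi,T\xi,T^2\xi$ cannot be nonzero and mutually orthogonal.
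\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem, $T^2$ is a combination of $T$ and $I$.
\end{proof}

Consider a one-qubit channel $\Lambda(\rho)=\sum_jK_j\rho K_j^\dag$. We call it a \emph{reset} if it always outputs the same pure state. We call any matrix $K$ in the span of the $K_j$ a \emph{branch} of $\Lambda$. When $\Lambda$ acts on one qubit of a larger system, every branch maps the support of $\rho$ into the support of $\Lambda(\rho)$.

\begin{lem}\label{lem:branch}
A one-qubit channel is a reset or has an invertible branch.
\end{lem}

\begin{proof}
Suppose all branches are singular, and write each nonzero $K_j$ as $\kk{e_j}\langle f_j|$. If $f_i$ and $f_j$ are independent, then $e_i\propto e_j$, since $K_i+K_j$ is singular. As $\sum_jK_j^\dag K_j=I$, some two vectors $f_1,f_2$ are independent. Every $f_j$ is independent of one of them, so all the $e_j$ are proportional.
\end{proof}

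\begin{lem}\label{lem:33}
Suppose a channel $\Lambda_0$ or $\Lambda_1$ acts on the first of two qubits, and then a fixed procedure returns a bit. The following cannot hold for both $i=0$ and $i=1$: under $\Lambda_i$, three orthogonal pure states return $i$ with certainty, and some other state does not.
\end{lem}

\begin{proof}
Suppose $\Lambda_i$ is a reset to $e$. Three orthogonal states do not fit in a space $\CC^2\otimes r$, so their supports on the second qubit span $\CC^2$. Then $e\otimes\CC^2\subseteq W_i$, and every state returns $i$, which is excluded. So both channels have invertible branches. This gives $\dim W_0\ge3$ and $\dim W_1\ge3$, which is impossible for orthogonal subspaces of $\CC^4$.
\end{proof}

\begin{lem}\label{lem:compress}
Let $\sigma_0,\sigma_1$ be two-qubit states, and let the channels $\Gamma_0,\Gamma_1$ act on the same one of the two qubits. There are no orthogonal pure states $\psi_0,\psi_1,\psi_2$ with $\Gamma_b(\sigma_a)=\psi_{a+b}$ for all $a,b\in\{0,1\}$.
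\end{lem}

\begin{proof}
The untouched qubit has the same reduced state in $\psi_a$ and $\psi_{a+1}$, and so in all three states. If $\Gamma_b$ were a reset, this would give $\psi_b=\psi_{b+1}$. So $\Gamma_b$ has an invertible branch $K_b$. Take a nonzero vector $\phi_a$ in the support of $\sigma_a$. Then $K_b\phi_a$ is a nonzero multiple of $\psi_{a+b}$. Hence $K_1K_0^{-1}$ maps $\psi_0$ to a nonzero multiple of $\psi_1$, and $\psi_1$ to a nonzero multiple of $\psi_2$. This contradicts Lemma \ref{lem:ch}.
\end{proof}

\subsection{The Minimum Cost and Delay of the Carry}

A \emph{carry circuit} is a circuit that computes $C$ and has all its gates in the cone of $C$. Its graph is connected, and the gate $F$ that emits $C$ is its only sink.

\begin{lem}\label{lem:prune}
A carry circuit can be turned into one with no double edge and no bridge, without increasing its cost, its delay or its cycle number.
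\end{lem}

\begin{proof}
Two gates joined by two wires can be merged. Given a bridge, let $A$ be the side that does not contain $F$. The bridge is directed out of $A$, and it is the only way in which $A$ affects $C$. By (F2), $A$ does not receive exactly two inputs. If it receives three, the bridge carries $C$ in some basis by (F1), and we keep only $A$. If it receives one, the bridge carries that input in some basis, and we replace $A$ by a one-qubit gate. If it receives none, the bridge is in a fixed state, and we replace $A$ by a constant bit rotated into the support of that state. Each step lowers the cost and increases neither of the other two quantities.
\end{proof}

\begin{lem}\label{lem:cycles}
Every carry circuit has $\mu\ge2$. Hence, if it has $\ell$ entries, its cost is at least $\ell+1\ge4$.
\end{lem}

\begin{proof}
Suppose $\mu\le1$. A carry circuit has at least two gates, so by Lemma \ref{lem:prune} we may assume that the graph is a single cycle. It has one sink, so it consists of two directed paths from one source to $F$. We view the paths as two qubits. Each gate inside a path has one entry and one garbage exit. It therefore acts as a channel on one of the two qubits. The channel is selected by an input bit, or is fixed if the entry is a constant.

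Suppose the source receives $a$ and $b$. It produces four orthogonal states. Compose all channels on the path entered by $c$ into $\Lambda_c$, and count the other path and $F$ as the final procedure. Under $\Lambda_c$, exactly three of the four states return $c$. This contradicts Lemma \ref{lem:33}.

Otherwise at least two inputs enter inside the paths. Let $c$ be the last of them in time, and $b$ the one before it. Channels on different qubits commute, so after absorbing the fixed channels, the state before $c$ enters has the form $\rho_{ab}=\Gamma_b(\sigma_a)$, where $\Gamma_b$ acts on one qubit. Then $\Lambda_c$ acts on a qubit $L$, and a fixed procedure returns $C$. Call the other qubit $R$.

Suppose $\Lambda_0$ is a reset. Then $R$ alone determines the product $ab$. So $R$ is in one pure state for $(a,b)=00,01,10$, and in the orthogonal state for $11$. If $\Gamma_b$ acts on $L$, then $R$ has the same state for $10$ and $11$, which is a contradiction. If $\Gamma_b$ acts on $R$, then $L$ has the same state for $00$ and $01$. As $R$ is pure, this gives $\rho_{00}=\rho_{01}$, which contradicts (F2). Complementing all bits shows in the same way that $\Lambda_1$ is not a reset.

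So $\Lambda_0$ and $\Lambda_1$ have invertible branches. Let $E_j$ be the span of the supports of the $\rho_{ab}$ with $a+b=j$. These spaces are mutually orthogonal by (F2). The branches embed $E_0\oplus E_1$ in $W_0$ and $E_1\oplus E_2$ in $W_1$, so
\[
\dim E_0+2\dim E_1+\dim E_2\le4 .
\]
Thus each $E_j$ has dimension one, which contradicts Lemma \ref{lem:compress}. The bound on the cost follows from (\ref{eq:count}).
\end{proof}

A \emph{brick} is a circuit of five gates in three layers. In the first layer, one gate acts on $a$ and a constant, and another acts on $b$ and $c$. In the second, each of two gates $U,U'$ receives one wire from each of the first two. In the third, a gate $F$ receives one wire from $U$ and one from $U'$.

\begin{lem}\label{lem:brick}
The last gate of a brick cannot emit $C$.
\end{lem}

\begin{proof}
Suppose it does, and fix $a=0$. The first layer produces a state $\phi$ on wires $(r,r')$ and a state $\chi_{bc}$ on wires $(u,v)$. The four states $\chi_{bc}$ form an orthonormal basis. Let $U$ act on $(r,u)$ and send a wire $x$ to $F$. Let $U'$ act on $(r',v)$ and send a wire $y$ to $F$. Since $F$ is unitary, the subspaces $W_0,W_1$ of $(x,y)$ both have dimension two. Put $\delta=\chi_{11}$. The state $\delta$ gives $C=1$, and by linearity every $\chi\perp\delta$ gives $C=0$.

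Suppose $\phi$ is a product state. Then $U$ and $U'$ act as separate channels from $u$ to $x$ and from $v$ to $y$. If both have invertible branches, their tensor product embeds $\delta^\perp$ in $W_0$, which is too small. If the first is a reset, then $v$ alone determines $C$. But the supports on $v$ of the states in $\delta^\perp$ span $\CC^2$, so $C$ is always 0. The second channel is treated alike.

So $\phi$ is entangled, that is, invertible as a $2\times2$ matrix. The determinant has a nontrivial zero on every two-dimensional complex space of such matrices, so $W_1$ contains a product vector $x_0\otimes y_0$. Below, a subscript 1 denotes the unit vector orthogonal to the one with subscript 0. Define the two-dimensional spaces
\[
E=U^\dag(x_0\otimes\CC^2),\qquad E'=U'^\dag(y_0\otimes\CC^2).
\]
Write $\alpha\in E$ as a matrix with indices $(u,r)$, and $\beta\in E'$ as a matrix with indices $(r',v)$. The vector $\alpha\otimes\beta$ leads to $C=1$, so it is orthogonal to $\phi\otimes\chi$ for all $\chi\perp\delta$. In matrix form,
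\begin{equation}\label{eq:brick}
\alpha\,\bar\phi\,\beta\in\CC\delta\qquad\text{for all }\alpha\in E,\ \beta\in E'.
\end{equation}
If some $\beta$ were invertible, $E\bar\phi\beta$ would have dimension two. So $E'$ consists of product vectors, and likewise $E$. Two product vectors whose sum is a product vector share a factor. Hence $E$ is $r_0\otimes\CC^2$ or $\CC^2\otimes u_0$, and $E'$ is $r'_0\otimes\CC^2$ or $\CC^2\otimes v_0$. If $E=r_0\otimes\CC^2$ and $E'=\CC^2\otimes v_0$, the left side of (\ref{eq:brick}) ranges over $\CC^2\otimes v_0$, which is impossible. The opposite mixed case is symmetric, and two cases remain.

\emph{Case 1: $E=\CC^2\otimes u_0$ and $E'=\CC^2\otimes v_0$.} By (\ref{eq:brick}), $\delta\propto u_0\otimes v_0$. By unitarity, the state $u_i\otimes v_j$ leaves $(x,y)$ in the state $x_i\otimes y_j$. So $W_0$ contains three orthogonal vectors, which is impossible.

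\emph{Case 2: $E=r_0\otimes\CC^2$ and $E'=r'_0\otimes\CC^2$.} Write $\phi=\sum\phi_{ij}\,r_i\otimes r'_j$. By (\ref{eq:brick}), $\phi_{00}=0$. By unitarity there are one-qubit unitaries $U_i,U'_j$ such that the second layer maps $\phi\otimes\chi$ to
\[
\sum_{(i,j)\ne(0,0)}\phi_{ij}\;x_i\otimes y_j\otimes(U_i\otimes U'_j)\chi .
\]
Complete $x_0\otimes y_0$ to an orthonormal basis of $W_1$ by a vector $\eta$. The component of this state in $W_1$ is $\eta\otimes M\chi$, where
\[
M=\lambda_{01}\,U_0\otimes U'_1+\lambda_{10}\,U_1\otimes U'_0+\lambda_{11}\,U_1\otimes U'_1
\]
for some scalars $\lambda_{ij}$. The operator $M$ vanishes on $\delta^\perp$ but not on $\delta$, so it has rank one. However,
\[
(U_1\otimes U'_1)^{-1}M=\lambda_{01}\,U_1^{-1}U_0\otimes I+\lambda_{10}\,I\otimes U_1'^{-1}U'_0+\lambda_{11}I .
\]
This is diagonal in a product basis, and its diagonal entries satisfy $d_{00}+d_{11}=d_{01}+d_{10}$. It cannot have exactly one nonzero entry.
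\end{proof}

\begin{thm}\label{thm:delay}
Every circuit that computes $C$ has delay at least 4.
\end{thm}

\begin{proof}
Suppose the delay is at most 3. Keep only the cone of $C$, and apply Lemma \ref{lem:prune}. Every gate now has degree at least two, so $F$ receives edges from two distinct gates $U,U'$. A directed path has at most three gates. So every further gate is a source, and feeds both $U$ and $U'$. If an edge joins $U$ and $U'$, there is no further gate and $\mu=1$. Otherwise $\mu$ is the number of further gates, which is at most two. By Lemma \ref{lem:cycles} there are exactly two. The circuit is then a brick, which contradicts Lemma \ref{lem:brick}.
\end{proof}

\subsection{The Minimum Cost of the full Adder}

\begin{thm}\label{thm:cost}
Every full adder has quantum cost at least 6.
\end{thm}

\begin{proof}
Suppose a full adder has $g\le5$ gates. Delete the gates outside the cones of $S$ and $C$, and the constants that enter no gate. Let $k$ constants remain. The graph is connected, since both cones contain the first gate on $a$.

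The three inputs with $a+b+c=1$ have equal outputs, so they leave three orthogonal garbage states. This needs two garbage bits, so $k\ge1$. By Lemma \ref{lem:cycles}, $\mu\ge2$. Since $g=\mu+k+2$ by (\ref{eq:count}), we get
\[
g=5,\qquad k=1,\qquad\mu=2 .
\]
In particular, no full adder has fewer than five gates. So no gate of our circuit can be removed, and there is no double edge. The circuit has four qubits, and its exits are $S$, $C$ and two garbage wires.

\medskip
\emph{Step 1: all gates lie in the cone of $C$.} Otherwise let $G$ be the earliest gate outside it. All three inputs enter the cone, which already has two independent cycles. If $G$ received two wires from the cone, we would have $\mu\ge3$. So $G$ receives the constant and one wire from the cone. The cone has at least four gates, so $G$ is the only gate outside it, and $G$ emits $S$. By (F1) its incoming wire already carries $S$, and $G$ can be removed. This is a contradiction.

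So the gate $F$ that emits $C$ is the only sink. It has two exits, and the other two exits leave two distinct gates $A$ and $A'$. No input enters $F$, by (F2). If the constant entered $F$, the other incoming wire would carry $C$ and nothing else, by (F1). Then $F$ could not emit $S$, and could be removed. So $F$ has no entry.

\medskip
\emph{Step 2: a gate with a garbage exit has no entry.} It remains to check this for $G\in\{A,A'\}$. Suppose $G$ has an entry. Let $x$ be its other incoming wire, and let $z$ be its outgoing edge. Then $G$ acts as a channel from $x$ to $z$. The later gates act unitarily on the three qubits other than the exit of $G$. So the vectors of these three qubits that lead to $S+2C=w$ form a space $W_w$ of dimension two, for $w=0,1,2,3$.

Suppose the entry is the constant. Just before $G$, the other three qubits hold three orthogonal states with $w=1$. An invertible branch would embed these in $W_1$, so the channel is a reset. Then $G$ can be removed: the constant, suitably rotated, replaces $z$, and $x$ becomes garbage.

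Suppose the entry is $c$, and call the two channels $\Lambda_c$. If $\Lambda_c$ is a reset to $e$, then $G$ maps $\CC^2\otimes\kk c$ onto $e\otimes\CC^2$. By unitarity it maps $\CC^2\otimes\kk{\bar c}$ onto $e^\perp\otimes\CC^2$. So $z$ is just $c$ in another basis, and $G$ can again be removed. Hence there are invertible branches $K_0,K_1$. Just before $G$, the other three qubits hold orthonormal states $\chi_{ab}$. Let $N$ be the span of $\chi_{01}$ and $\chi_{10}$. By dimension, $K_0N=W_1$ and $K_1N=W_2$, so $T=K_1K_0^{-1}$ maps $W_1$ onto $W_2$. For $\xi=K_0\chi_{00}\in W_0$ we get $T\xi=K_1\chi_{00}\in W_1$ and $T^2\xi\in W_2$. This contradicts Lemma \ref{lem:ch}.

\medskip
\emph{Step 3: a gate that emits $S$ has no entry.} Suppose $G\in\{A,A'\}$ emits $S$ and has an entry, and define $x,z$ as above. Order the gates so that those after $G$ are exactly those reachable from $G$. Let $R$ be the pair of qubits on which $G$ does not act.

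Suppose the entry is the constant. By (F1), $x$ carries $S$ as a pure state, so $z$ is in a pure state that depends only on $S$. For each value of $S$, the pair $R$ takes four orthogonal pure states, and exactly three of them give $C=\bar S$. At least two gates precede $G$, since $x$ depends on three inputs.

Suppose the entry is $c$. By (F1), $x$ carries $p=a\oplus b$ as a pure state. So $R$ is in a pure state $r_{ab}$, and $z$ is in a pure state $\theta_{pc}$. Unitarity of $G$ gives $\theta_{00}\perp\theta_{11}$ and $\theta_{01}\perp\theta_{10}$. Also $\theta_{10}\perp\theta_{11}$, because $C=c$ when $p=1$. Hence $\theta_{00}\propto\theta_{10}$ and $\theta_{01}\propto\theta_{11}$, so the state of $z$ depends only on $c$. The four states $r_{ab}$ are orthogonal: $r_{01}\perp r_{10}$ by unitarity, and the other pairs by (F2). For each $c$, exactly three of them give $C=c$. At least two gates precede $G$, since $x$ depends on both $a$ and $b$, and neither qubit of $R$ can be the untouched constant.

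In both cases at most two gates follow $G$. The first acts on $z$ and one qubit of $R$. If there is a second, it is $F$, and it receives one wire from the first together with the other qubit of $R$. So the state of $z$ selects one of two channels on one qubit of $R$, after which a fixed procedure returns $C$. This contradicts Lemma \ref{lem:33}.

\medskip
\emph{Step 4: the remaining circuits.} None of $A,A',F$ has an entry. So one of the other two gates receives $a$ and the constant, and one receives $b$ and $c$. The earlier of $A,A'$, say $A$, receives one wire from each of these two sources. If $A'$ receives their other two wires, the circuit is a brick, which Lemma \ref{lem:brick} excludes. So $A'$ receives the edge from $A$, and $F$ receives a wire $z$ from $A'$ and a wire $u$ directly from a source. Let $v$ be the other wire leaving that source.

Suppose that this source receives $b$ and $c$. It produces four orthogonal states of $(u,v)$, and the other three gates before $F$ form a channel $\Lambda_a$ from $v$ to $z$. This contradicts Lemma \ref{lem:33}.

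So this source receives $a$ and the constant, and produces a state $\phi_a$ of $(u,v)$. The other three gates before $F$ form a three-qubit unitary, which maps $(v,b,c)$ to $z$ and two exits.

Suppose $F$ emits $S$. Then $(u,z)$ is in a pure state $\psi_{a+b+c}$, and these states are orthogonal. For $c=0$ we have $\psi_{a+b}=\Gamma_b(\phi_a)$, with $\Gamma_b$ a channel from $v$ to $z$. This contradicts Lemma \ref{lem:compress}.

Finally, suppose $S$ is one of the two exits of the three-qubit unitary. Then $v$ determines $a$, so $\phi_0,\phi_1$ are product states that are orthogonal on $v$. Hence the eight output states of the unitary are orthogonal. For fixed $a$, the state of $u$ is fixed, so $z$ determines $C$. By (F1), $z$ is in one of two orthogonal pure states, according to $C$. The inputs $(a,b,c)=001$ and $010$ thus give the same state $e$ of $z$, and both give $S=1$. Their output states span $\kk1\otimes e\otimes\CC^2$. The inputs $100$ and $111$ also give $S=1$, so both must leave $z$ in the state $e^\perp$. But they have the same $a$ and different carries. This contradiction completes the proof.
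\end{proof}

\begin{cor}\label{cor:opt}
In each of its two uses, the design (\ref{eq:design}) has the minimum quantum cost, the minimum delay, the minimum number of constant bits and the minimum number of garbage bits. A full subtractor also needs cost 6 and delay 4.
\end{cor}

\begin{proof}
A circuit for either use yields a full adder, by ignoring $B$ or by fixing $m=0$. A full subtractor yields one by complementing $a$ and $S$. So Theorems \ref{thm:delay} and \ref{thm:cost} apply. In the first use, the inputs $001$ and $010$ have the same $(S,C,B)$. A garbage bit is therefore needed, and with it a fourth qubit, which must be a constant. In the second use, each output value is taken by four inputs, so two garbage bits are needed.
\end{proof}

\subsection{The Minimum Cost of the half Adder}

\begin{thm}\label{thm:half}
Every half adder has quantum cost at least 4.
\end{thm}

\begin{proof}
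Suppose $g\le3$, and delete useless gates and constants as before. The inputs $01$ and $10$ have equal outputs, so $k\ge1$. If the cone of $C=ab$ had no cycle, removing bridges as in Lemma \ref{lem:prune} would leave a single gate on $a$ and $b$. Such a gate cannot map three orthogonal states into $\kk0\otimes\CC^2$. So the cone has a cycle, and $g=\mu+k+1$ forces $g=3$ and $k=\mu=1$. Hence no smaller half adder exists, and there is no double edge. The graph is a triangle of gates $G_1,G_2,G_3$ in time order, and $G_3$ emits $C$. Let $x$ be the edge $G_1G_2$, let $u$ be the edge $G_1G_3$, and let $z$ be the edge $G_2G_3$. The gate $G_2$ has one entry, which is $b$ or the constant, and one exit.

Suppose this exit is garbage. Then $(u,z)$ takes three orthogonal pure states $\psi_{a+b}$. If the entry is $b$, this contradicts Lemma \ref{lem:compress}. If it is the constant, $G_2$ is a fixed channel. A reset would leave all three states to the single wire $u$. An invertible branch would keep the states for $01$ and $10$ independent. Both are impossible.

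Suppose this exit is $S$. The spaces $W_0,W_1$ of $(u,z)$ have dimension two. If the entry is the constant, then $x$ carries $S$, and $z$ is in a pure state $\theta_S$. The inputs $01$ and $10$ give $W_0=\CC^2\otimes\theta_1$, so $z$ determines $C$. But $00$ and $11$ give the same $z$. If the entry is $b$, then $x$ carries $a$, the wire $u$ is in a pure state $u_a$, and $z$ is in a pure state $z_{ab}$. Unitarity gives $z_{00}\perp z_{11}$ and $z_{01}\perp z_{10}$, and (F1) gives $z_{10}\perp z_{11}$. Hence $z_{00}\perp z_{01}$, so $W_0=u_0\otimes\CC^2$ and $u$ determines $C$. But $10$ and $11$ give the same $u$.
\end{proof}

\section{Results and Discussion}

Table \ref{tbl:cmp} compares the proposed full adder/subtractor with earlier designs. The figures for \cite{rangaraju,mog,montaser,trsub} are those tabulated in \cite{montaser}.

\begin{table}[h]
\centering
\caption{Full adders and subtractors. The bold rows are optimal in all four columns.}
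\label{tbl:cmp}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Design & Function & Constants & Garbage & Cost & Delay\\ \hline
Proposed (\ref{eq:design}), $m=0$ & ADD and SUB & \textbf{1} & \textbf{1} & \textbf{6} & \textbf{4}\\
Proposed (\ref{eq:design}), mode bit & ADD/SUB & \textbf{0} & \textbf{2} & \textbf{6} & \textbf{4}\\
Proposed (\ref{eq:seven}), mode bit & ADD/SUB & 0 & 2 & 7 & 5\\ \hline
\cite{montaser} & ADD/SUB & 1 & 1 & 8 & 8\\
\cite{rangaraju}, Design 3 & ADD/SUB & 1 & 3 & 10 & --\\
\cite{mog} & ADD/SUB & 0 & 2 & 11 & --\\
\cite{maslov08} & ADD & 1 & 2 & 6 & 4\\
\cite{trsub} & SUB & 1 & 2 & 6 & 4\\ \hline
\end{tabular}
\end{table}

Against \cite{montaser}, the cost falls from 8 to 6 and the delay from 8 to 4. That design subtracts only when its constant bit is replaced by a second copy of an operand, while the proposed design gives the carry and the borrow in one run. Both can also be obtained by appending a $CNOT$ to the adder of \cite{maslov08}, since $B=C\oplus b\oplus c$, but this has cost 7 and delay 5. By Corollary \ref{cor:opt}, subtraction adds nothing to the minimum cost or delay of addition.\\

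The earlier designs in the table are permutation matrices, and (\ref{eq:design}) is one only up to signs. The lower bounds hold under either convention. So the minimum cost of a full adder, and of a full subtractor, is exactly 6 under both. For a combined adder/subtractor with no signs, the minimum is 6 or 7, and we do not decide which.\\

The $n$-bit adder of Theorem \ref{thm:nbit} has no signs. Its cost $8n-2$ includes an input carry, and compares with $13n-8$ in \cite{tradd}, where there is none. The construction is a direct optimization of \cite{cuccaro}, but Lemma \ref{lem:cycles} shows that its cost per position is the best possible for this type of circuit. Suppose a position is handled by two blocks. The first takes $a_i,b_i,c_i$ and any constants, and puts $c_{i+1}$ on one qubit. The second takes what the first left, and returns $a_i,s_i,c_i$ and the constants. The first block computes a majority. So does the inverse of the second, because $c_{i+1}=\maj(a_i,\bar s_i,c_i)$. Each block therefore costs at least 4. With a mode bit, each of these two cones has at least four entries, and each block costs at least 5. These bounds match the 8 and 10 gates per position of Theorem \ref{thm:nbit}. They do not cover circuits that treat several positions jointly.

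\section{Conclusion}

We gave a four-qubit full adder/subtractor with quantum cost 6 and delay 4. It returns the sum, the carry and the borrow with one constant bit and one garbage bit, or works under a mode bit with no constant bit.\\

We proved that no exact unitary circuit computes the sum and the carry with fewer than six two-qubit gates or in fewer than four layers, whatever its gates, constant bits and garbage. The proposed design is therefore optimal in all four criteria. The minimum cost of the half adder/subtractor is 4.\\

Two questions remain open. The first is whether a combined adder/subtractor of cost 6 can be a permutation matrix. The second is whether garbage-free $n$-bit addition can be done with fewer than 8 two-qubit gates per bit by treating several positions jointly.

\end{document}
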